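# The padded Ginibre sum of a determinantal polynomial is a mean square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdesselam proved that inverse half-integer powers of stable determinantal polynomials satisfy the padded general Ginibre (PGG) inequalities. We give a short proof of his theorem in full generality: up to a positive factor, each PGG sum is the second moment of one explicit random variable. The proof uses only a Gaussian integral, the parallelogram law and a change of signs. We also determine the cases of equality and show that half-integers are the only exponents valid for all such polynomials.

## 1. The theorem and what is new

Let $A_1,\dots,A_n$ be real symmetric positive semidefinite $q\times q$ matrices whose sum is positive definite. Put

$$A(x)=x_1A_1+\dots+x_nA_n,\qquad P(x)=\det A(x).$$

For $x\in(0,\infty)^n$ the matrix $A(x)$ is positive definite. Kirchhoff polynomials of connected graphs are the motivating examples.

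Fix a homomorphism $\rho:\mathbb Z^n\to(\mathbb Z/2\mathbb Z)^L$, and call $a\in\mathbb Z^n$ *even* if $\rho(a)=0$. We write $\mathbb N=\{0,1,2,\dots\}$, $\mathbf 1_m=(1,\dots,1)$ and $\varepsilon^\beta=\prod_i\varepsilon_i^{\beta_i}$. Multiindices are row vectors. The following is the main theorem of [1].

**Theorem 1** (Abdesselam [1, Theorem 2.3]). *Let $r\ge1$ and $m\ge0$ be integers. Let $V\in\mathbb N^{m\times n}$ be such that $\mathbf 1_mV$ is even, let $\varepsilon\in\{-1,1\}^m$, and let $u\in\mathbb N_{>0}^n$ be even. Then*

$$\Theta:=\sum_{\substack{\alpha,\beta\in\mathbb N^m\\ \alpha+\beta=\mathbf 1_m}}\mathbf 1\{\alpha V\text{ even}\}\;\varepsilon^\beta\,P(u+\alpha V)^{-r/2}\,P(u+\beta V)^{-r/2}\ \ge\ 0 .$$

### The known proof

The only earlier proof I know of is the original one [1, §3]. It has five stages.

1. Write $P^{-r/2}$ as the Laplace transform of a measure $\nu$, using a Gaussian integral as in Scott and Sokal [3].
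2. Prove that an infinite family of weighted moments of $\nu\otimes\nu$ is nonnegative [1, Lemma 3.1], by factoring the $A_j$, expanding products and rotating the variables.
3. Encode parity by two copies of an auxiliary Ising model.
4. Separate the Ising variables from the continuous ones by a cosh/sinh expansion, and apply Ginibre's inequality [2] to the Ising part.
5. Expand the continuous part in power series, justify termwise integration by a domination estimate, and apply the moment lemma to each term.

### What is new

Section 2 contains a complete proof of Theorem 1 that keeps a Gaussian integral and needs none of stages 2–5. It has no moment lemma, no infinite series and no Ising model, and it quotes no correlation inequality. It proves an identity, (4) below, whose right side is the mean of a single square.

The idea is to attach to each row $v_i$ of $V$ its own Gaussian vector, with *covariance* $A(v_i)$. Moving a row from one factor $P^{-r/2}$ to the other then corresponds to changing the sign of that vector, and this preserves its law.

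Section 3 adds two results that the proof does not depend on. Corollary 2 says exactly when $\Theta=0$. Proposition 3 gives a negative answer to the question in [1, Problem 3] of whether $r/2$ can be replaced by an arbitrary positive real number.

The ingredients are classical. Using sums and differences of variables to produce squares is Ginibre's method [2], and it also underlies the rotation in [1]. Inverse square roots of determinants appear as inner products of Gaussian functions in, for example, Sra [4]. The final averaging is the standard argument that a positive definite function on a finite abelian group has nonnegative Fourier coefficients.

## 2. Proof of Theorem 1

If $\xi$ is a centered Gaussian vector with covariance matrix $\Sigma$, possibly singular, then

$$\mathbb E\,e^{-|\xi|^2/2}=\det(I+\Sigma)^{-1/2}.\tag{1}$$

Indeed, diagonalizing $\Sigma$ reduces (1) to $\mathbb E\,e^{-\lambda g^2/2}=(1+\lambda)^{-1/2}$, for a standard normal $g$ and $\lambda\geq 0$.

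**Setup.** Replacing each $A_j$ by the block diagonal matrix made of $r$ copies of $A_j$ replaces $P$ by $P^r$. So we may assume $r=1$. Replacing each $A_j$ by $A(u)^{-1/2}A_jA(u)^{-1/2}$ divides $P$ by the positive constant $P(u)$. So we may also assume $A(u)=I$.

Let $v_1,\dots,v_m$ be the rows of $V$. For $S\subseteq[m]=\{1,\dots,m\}$, with complement $S^c$, put $v_S=\sum_{i\in S}v_i$ and $\varepsilon_S=\prod_{i\in S}\varepsilon_i$. Let

$$H=\{S\subseteq[m]:\ v_S\text{ is even}\}.$$

Since $v_\varnothing=0$ and $v_{S\triangle T}=v_S+v_T-2v_{S\cap T}$, the set $H$ is a group under symmetric difference $\triangle$. Since $v_{[m]}$ is even, $v_{S^c}$ is even exactly when $S\in H$. Taking $\beta$ to be the indicator vector of $S$ therefore gives

$$\Theta=\sum_{S\in H}\varepsilon_S\,P(u+v_S)^{-1/2}\,P(u+v_{S^c})^{-1/2}.$$

**The sum as an expectation.** Let $\xi_1,\dots,\xi_m$ be independent centered Gaussian vectors with covariances $A(v_1),\dots,A(v_m)$. Then $\xi_S=\sum_{i\in S}\xi_i$ has covariance $A(v_S)$, so (1) gives $\mathbb E\,e^{-|\xi_S|^2/2}=P(u+v_S)^{-1/2}$. Define the bounded random variables

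$$\phi_S=e^{-|\xi_{S^c}-\xi_S|^2/4},\qquad Z=\sum_{S\in H}\varepsilon_S\,\phi_S .$$

By the parallelogram law,

$$\phi_\varnothing\,\phi_S=e^{-\left(|\xi_{S^c}+\xi_S|^2+|\xi_{S^c}-\xi_S|^2\right)/4}=e^{-|\xi_S|^2/2}\,e^{-|\xi_{S^c}|^2/2}.$$

The last two factors are independent, so $\mathbb E[\phi_\varnothing\phi_S]=P(u+v_S)^{-1/2}P(u+v_{S^c})^{-1/2}$. Hence

$$\Theta=\mathbb E[\phi_\varnothing Z].\tag{2}$$

**Changing signs.** Fix $T\in H$ and replace $\xi_i$ by $-\xi_i$ for every $i\in T$. This preserves the joint law of $\xi_1,\dots,\xi_m$. It turns each $\phi_S$ into $\phi_{S\triangle T}$. It therefore turns $Z$ into $\varepsilon_TZ$, because $S\mapsto S\triangle T$ permutes $H$ and $\varepsilon_S=\varepsilon_T\,\varepsilon_{S\triangle T}$. So (2) becomes

$$\Theta=\mathbb E[\varepsilon_T\,\phi_T\,Z]\qquad\text{for every }T\in H.\tag{3}$$

Averaging (3) over $T\in H$ gives

$$\boxed{\ \Theta=\frac1{|H|}\,\mathbb E\big[Z^2\big]\ \ge\ 0.\ }\tag{4}$$

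This proves Theorem 1. ∎

## 3. Two complements

### The cases of equality

We keep the notation $v_S$, $\varepsilon_S$ and $H$.

**Corollary 2.** *In Theorem 1, $\Theta=0$ if and only if there is an $S\in H$ with*

$$\varepsilon_S=-1\qquad\text{and}\qquad A(v_S)\,A(u)^{-1}A(v_{S^c})=0 .$$

*Proof.* The two normalizations in Section 2 do not affect the stated condition, so assume $r=1$ and $A(u)=I$.

We have $\phi_S=\phi_\varnothing$ almost surely if and only if $\xi_S\cdot\xi_{S^c}=0$ almost surely. By independence,

$$\mathbb E\big[(\xi_S\cdot\xi_{S^c})^2\big]=\operatorname{tr}\big(A(v_S)A(v_{S^c})\big).$$

A product of two positive semidefinite matrices has trace zero only if it is zero. So the stated condition says that some $S\in H$ has $\varepsilon_S=-1$ and $\phi_S=\phi_\varnothing$ almost surely.

If such an $S$ exists, then (2) and (3) with $T=S$ give $\Theta=-\Theta$.

Conversely, suppose $\Theta=0$. By (4) and continuity, $Z$ vanishes identically on the support $E$ of $(\xi_1,\dots,\xi_m)$, which is a linear space. On $E$, each $\phi_S$ is the exponential of a quadratic form. Exponentials of distinct quadratic forms are linearly independent, as one sees by restricting them to the ray through a point where the forms take distinct values. The term $\phi_\varnothing$ occurs in $Z$ with coefficient $+1$, so it must be cancelled by some $S\in H$ with $\varepsilon_S=-1$ and $\phi_S=\phi_\varnothing$ on $E$. ∎

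### The half-integers cannot be improved

Our proof uses the integrality of $r$ only to form block diagonal matrices. We show that the restriction is necessary.

A smooth function $f$ on $(0,\infty)^n$ is *completely monotone* if $(-1)^m\partial_{j_1}\cdots\partial_{j_m}f\ge0$ for all $m\ge 0$ and all indices $j_1,\dots,j_m$. We use the following result of Scott and Sokal [3, Theorem 1.3(a) and the sentence after that theorem], which rests on a theorem of Gindikin.

> If $A_1,\dots,A_n$ span the space of real symmetric $q\times q$ matrices, then $P^{-\eta}$ is completely monotone on $(0,\infty)^n$ if and only if $\eta\in\{0,\tfrac12,1,\tfrac32,\dots\}\cup[\tfrac{q-1}2,\infty)$.

**Proposition 3.** *Fix $P$, $\rho$ and a real number $\eta>0$. If all the inequalities of Theorem 1 hold with $\eta$ in place of $r/2$, then $P^{-\eta}$ is completely monotone.*

*Consequently, if $2\eta\notin\mathbb N$ and $q>2\eta+1$, then at least one of these inequalities fails for the Kirchhoff polynomial of the complete graph $K_{q+1}$, whatever $\rho$ is.*

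*Proof.* Put $f=P^{-\eta}$, which is homogeneous of degree $-q\eta$. Take $u\in(2\mathbb N_{>0})^n$ and $v_1,\dots,v_m\in(2\mathbb N)^n$, with signs $\varepsilon_1=\dots=\varepsilon_m=-1$. Append one more row $v_{m+1}=tu$, where $t\in\mathbb N$. All parity conditions then hold automatically.

Average the two inequalities given by $\varepsilon_{m+1}=1$ and $\varepsilon_{m+1}=-1$. The terms with $m+1\in S$ cancel, leaving

$$\sum_{S\subseteq[m]}(-1)^{|S|}\,f(u+v_S)\,f\big((t+1)u+v_{[m]\setminus S}\big)\ge0 .$$

By homogeneity, $(t+1)^{q\eta}f\big((t+1)u+v_{[m]\setminus S}\big)$ tends to $f(u)>0$ as $t\to\infty$. Hence

$$\sum_{S\subseteq[m]}(-1)^{|S|}f(u+v_S)\ge0 .$$

This extends by homogeneity to rational, and then by continuity to real, vectors $u\in(0,\infty)^n$ and $v_i\in[0,\infty)^n$. Take $v_i=he_{j_i}$, where the $e_j$ are the standard basis vectors. Dividing by $h^m$ and letting $h\downarrow0$ gives $(-1)^m\partial_{j_1}\cdots\partial_{j_m}f(u)\ge0$.

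For the second assertion, let $b_1,\dots,b_q$ be the standard column basis of $\mathbb R^q$. By the matrix-tree theorem, the Kirchhoff polynomial of $K_{q+1}$ is the polynomial $P$ built from the matrices $b_ib_i^{\mathsf T}$ for $1\le i\le q$ and $(b_i-b_j)(b_i-b_j)^{\mathsf T}$ for $1\le i<j\le q$. These span the symmetric matrices. Since $2\eta\notin\mathbb N$ and $\eta<(q-1)/2$, the Scott–Sokal theorem shows that $P^{-\eta}$ is not completely monotone. ∎

Thus an exponent $\eta>0$ gives the PGG inequalities for every determinantal polynomial $P$ as in Section 1 if and only if $2\eta$ is an integer.
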